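\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,mathtools,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\On}{\mathrm{O}_n}
\newcommand{\Wso}{\cW^{\fso_2}_{\infty}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
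\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\title{A finite presentation of the universal vertex algebra $\Wso$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagestyle{plain}

\noindent ABSTRACT. Creutzig, Kovalchuk and Linshaw constructed a $2$-parameter vertex algebra $\Wso$, freely generated of type $\cW(1,2^3,3,4^3,\dots)$, which classifies the vertex algebras of this generating type. We give a short proof of their theorem in which every calculation is done by hand. We show that $\Wso$ is presented by its four generators of weights $1$ and $2$, their basic operator products, and two deformed Serre relations. The relations are forced by two small linear systems. Modulo lower order terms the Serre relations become those of $\widehat{\fsl}_2$, which bounds the size of the algebra from above, and a family of diagonal cosets attains the bound. Only $k$, $k-1$ and $k-2$ have to be inverted in the ring of parameters $\CC[c,k]$.

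\section{Introduction}

Many infinite families of $\cW$-algebras and affine cosets consist of quotients of a single vertex algebra with two parameters and infinitely many strong generators. Isomorphisms between members of such families can then be found by comparing parameters. The basic examples are $\cW_\infty$, of type $\cW(2,3,4,\dots)$, constructed by Linshaw \cite{Lin}; $\cW^{\mathrm{ev}}_\infty$, of type $\cW(2,4,6,\dots)$, constructed by Kanade and Linshaw \cite{KL}; and $\cW^{\mathfrak{sp}}_\infty$, of type $\cW(1^3,2,3^3,4,\dots)$, constructed by Creutzig, Kovalchuk and Linshaw \cite{CKL1}.

In \cite{CKL2}, Creutzig, Kovalchuk and Linshaw conjectured that the $\cW$-algebras of classical type are governed by extensions of tensor products of these three algebras. They constructed one such extension $\Wso$, which has type
\begin{equation}\label{type}
\cW(1,2^3,3,4^3,5,6^3,\dots).
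\end{equation}
Among its quotients are the rectangular $\cW$-algebras with $\fso_2$ symmetry, which belong to a class studied earlier by Creutzig, Hikida and Uetoko \cite{CHU}.

The construction in \cite[Section 6]{CKL2} follows the scheme of \cite{Lin}, as does the later construction of an $\mathcal N=2$ analogue in \cite{CKLSS}. First, all operator product expansions (OPEs) of total weight at most $9$ are found by solving Jacobi identities; the higher structure constants are too large to be printed there. Next, a sequence of recursions determines the OPE of every pair of generators. Finally, free generation is deduced by comparison with quantum Drinfeld--Sokolov reductions. The purpose of this paper is to give a proof which never needs to determine the OPEs of the higher generators.

\subsection{Main result}
Let $S$ be a commutative $\CC$-algebra and let $c,k\in S$. We consider the following conditions on a vertex algebra $\cV=\bigoplus_{d\geq0}\cV[d]$ over $S$ with $\cV[0]=S\vac\cong S$.
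\begin{enumerate}
\item $\cV$ has a strong generating set of type \eqref{type}, which need not be minimal, and the generators of weights $1$ and $2$ generate $\cV$ weakly.
\item The generator $H$ of weight $1$ satisfies $H(z)H(w)\sim k(z-w)^{-2}$. Eigenvalues of $H_{(0)}$ are called \emph{charges}.
\item In each even weight, the three generators have charges $0,2,-2$. In weight $2$ we denote them by $L,X,Y$, respectively.
\item $L$ is a conformal vector of central charge $c$ which defines the grading, and $H$ is primary for $L$.
\item The generators of odd weight have charge $0$.
\end{enumerate}
We call $\cV$ \emph{nondegenerate} if $X_{(1)}Y$ is a unit multiple of $L$ modulo the span of $\no{HH}$ and $\partial H$. Throughout the paper,
\[
R=\CC[c,k]\Big[\frac{1}{k(k-1)(k-2)}\Big].
\]
The following is \cite[Theorem 1.1]{CKL2}.

\begin{theorem}\label{main}
There is a nondegenerate vertex algebra $\Wso$ over $R$ which satisfies (1)--(5) and is freely generated of type \eqref{type}. It is unique up to isomorphism. Moreover, if $S$ is any commutative $R$-algebra, then every nondegenerate vertex algebra over $S$ satisfying (1)--(5) is a quotient of $S\otimes_R\Wso$.
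\end{theorem}

The localization used in \cite{CKL2} also inverts $k-3$, $k+2$ and several polynomials in $c$ and $k$. We have written out two assumptions that enter \cite{CKL2} through the set-up of its Section 6: that $H$ is primary, and nondegeneracy, which corresponds to the choice there of nonzero scaling constants $\omega_2,\omega_3$. Both hold automatically when $X_{(3)}Y$ is a unit. The theorem is false without nondegeneracy, and our proof also describes the degenerate case; see Remark \ref{hypotheses}.

The proof rests on one relation. The element $X_{(0)}^3Y$ has weight $5$ and charge $4$, so it must be a combination of $\partial\no{XX}$ and $\no{HXX}$. A $2\times2$ linear system shows that, with a suitable normalization of $Y$,
\[
X_{(0)}^3Y=\frac{6(c-k)}{k-2}\big((k-4)\,\partial\no{XX}+4\,\no{HXX}\big).
\]
There is a similar formula for $Y_{(0)}^3X$, and we use both as defining relations. If we filter by the number of occurrences of $X$ and $Y$, their right sides disappear, leaving the Serre relations of $\widehat{\fsl}_2$. This explains the type \eqref{type}. Apart from $H$ and $L$, there is one generator for each positive root of $\widehat{\fsl}_2$, and one more in each of the weights $4,6,8,\dots$, which comes from a central extension.

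That central extension is known from the toroidal Lie algebras of Moody, Eswara Rao and Yokonuma \cite{MRY}. Enriquez \cite[Section 1.3]{E} identified the Lie algebra defined by currents subject to affine Serre relations, including the exceptional case $A_1^{(1)}$ which occurs here. Our Lemma \ref{brackets} is a conformal version of the spanning half of his result, and we prove it directly. Presentations by deformed Serre relations are familiar for Yangians and for the associative deformed $W_{1+\infty}$ algebra \cite{AS}. For the lower bound we keep the idea from \cite{Lin} of testing free generation on large quotients. We use a family of cosets from \cite[Section 5]{CKL2} and the large level method of Creutzig and Linshaw \cite{CL}, and we prove what we need about them. Beyond the basic formalism of vertex algebras, we use only the three classical results stated in Subsections \ref{affine} and \ref{weyl}.

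\subsection{Organization}
In Section \ref{sec:VOA} we fix notation and state the results that we quote. In Section \ref{sec:GKO} we construct the cosets which supply the lower bound. In Section \ref{sec:main} we define $\Wso$ by generators and relations and prove Theorem \ref{main}.

\section{Vertex algebras}\label{sec:VOA}

Our reference for vertex algebras is \cite{K2}. We write $[a_\lambda b]=\sum_{r\geq0}\frac{\lambda^r}{r!}a_{(r)}b$ and $\no{ab}=a_{(-1)}b$, and longer normally ordered products are nested to the right. For even elements $a,b$ and $r,s\in\mathbb Z$,
\begin{gather}
(\partial a)_{(r)}=[\partial,a_{(r)}]=-r\,a_{(r-1)},\label{translation}\\
[b_\lambda a]=-[a_{-\lambda-\partial}b],\label{skew}\\
[a_{(r)},b_{(s)}]=\sum_{i\geq0}\binom ri(a_{(i)}b)_{(r+s-i)}.\label{commutator}
\end{gather}
In particular, $a_{(0)}$ is a derivation of all products. We set $H_m=H_{(m)}$ and $L_m=L_{(m+1)}$.

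\subsection{Vertex algebras over commutative rings}
All base rings $S$ are commutative $\CC$-algebras. A \emph{graded} vertex algebra is graded by nonnegative integer weights, with $\cV[d]_{(r)}\cV[e]\subseteq\cV[d+e-r-1]$. In such an algebra each instance of the Borcherds identity is a finite sum, whose length is bounded in terms of the weights and the indices. Graded vertex algebras can therefore be defined by homogeneous generators and relations. One takes the free $S$-module on the formal iterated products of $\vac$ and the generators, and divides by the ideal generated by the expressions of negative weight, the axioms, and the relations.

A set of fields \emph{weakly generates} $\cV$ if it lies in no proper vertex subalgebra. It \emph{strongly generates} $\cV$ if the monomials in its negative modes, applied to $\vac$, span $\cV$. Fix an order on these modes, and call the resulting ordered monomials \emph{PBW monomials}. The set \emph{freely generates} $\cV$ if the PBW monomials form an $S$-basis. We denote by $N_d$ the number of PBW monomials of weight $d$ in a set of generators of type \eqref{type}.

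\begin{lemma}\label{PBW}
Suppose that $\{a^i\}$ weakly generates $\cV$, and that the $S[\partial]$-span of $\vac$ and the $a^i$ is closed under the products $a_{(r)}b$ for $r\geq0$. Then the PBW monomials in the $a^i$ span $\cV$.
\end{lemma}

\begin{proof}
By \eqref{translation} and \eqref{commutator}, the identity and the modes of the $a^i$ span a Lie algebra, and $\vac$ generates $\cV$ as a module over it. Reorder each product of modes, placing the nonnegative ones on the right, where they annihilate $\vac$.
\end{proof}

\subsection{Affine algebras}\label{affine}
Let $n\geq5$, and let $\{\xi_i\}$ be an orthonormal basis of $\fso_n$ for the form $(\xi|\eta)=\frac12\tr(\xi\eta)$. We use the Sugawara and Goddard--Kent--Olive (GKO) constructions \cite{GKO,K2} in the following form. Suppose that a vertex superalgebra over a field containing $\CC$ has a conformal vector $\omega$ of central charge $c_\omega$, and $\fso_n$-currents $J(\xi)$ of level $\ell\neq2-n$ which are primary of weight $1$. Set
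\begin{equation}\label{sugawara}
T=\frac1{2(\ell+n-2)}\sum_i\no{J(\xi_i)J(\xi_i)},\qquad \sigma(\ell)=\frac{\ell\,n(n-1)}{2(\ell+n-2)}.
\end{equation}
Then $T$ is a conformal vector of central charge $\sigma(\ell)$ for the subalgebra generated by the currents, which are primary for it. The difference $\omega-T$ is a conformal vector of central charge $c_\omega-\sigma(\ell)$ for their commutant, where it defines the same grading as $\omega$.

We also use the Gabber--Kac theorem \cite{GK}, \cite[Theorem 9.11]{K1} for $\widehat{\fsl}_2$. Let $e,h,f$ be the standard basis of $\fsl_2$. The theorem says that the Lie algebra
\[
\fn_+=\CC e\oplus\zeta\,\fsl_2[\zeta]
\]
is presented by the generators $e_1=e$, $e_0=\zeta f$ and the relations $(\ad e_1)^3e_0=(\ad e_0)^3e_1=0$.

\subsection{Invariant theory}\label{weyl}
By Weyl's fundamental theorems \cite{W}, the space of $\On$-invariants in $(\CC^n)^{\otimes m}$ is zero for odd $m$. For $m=2r$ it is spanned by the complete contractions, one for each perfect matching of the factors, and these are linearly independent when $r\leq n$. Let $U$ be a vector space with trivial $\On$-action. Tensoring with $U^{\otimes m}$ and antisymmetrizing, we see that $\bigwedge(\CC^n\otimes U)^{\On}$ is generated by its quadratic part $\bigwedge^2U$, and that
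\begin{equation}\label{weyliso}
\textstyle\Sym^r\big(\bigwedge^2U\big)\cong\bigwedge^{2r}(\CC^n\otimes U)^{\On},\qquad r\leq n.
\end{equation}

\section{GKO cosets}\label{sec:GKO}

In this section we construct vertex algebras satisfying (1)--(5) which have no normally ordered relations up to a prescribed weight. Fix $n\geq5$.

\subsection{The free field limit}
Let $\cF$ be the algebra of free fermions $\phi^a_i$, where $a=1,2$ and $1\leq i\leq n$, with $[\phi^a_i{}_\lambda\phi^b_l]=\delta_{a,b}\delta_{i,l}$. The group $\On$ acts on the lower index. For each $a$, the fields $\phi^a_i$ generate a subalgebra with conformal vector $\omega^a=\frac12\sum_i\no{(\partial\phi^a_i)\phi^a_i}$ of central charge $n/2$. Put $\psi^\pm_i=(\phi^1_i\pm\sqrt{-1}\,\phi^2_i)/\sqrt2$, and
\[
q^{ab}_r=\sum_i\no{\psi^a_i\,\partial^r\psi^b_i}\quad(a,b=\pm),\qquad
H=q^{+-}_0,\quad \bar L=\tfrac12\partial H-q^{+-}_1,\quad \bar X=-\tfrac12q^{++}_1,\quad \bar Y=-\tfrac12q^{--}_1.
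\]
Then $\bar L=\omega^1+\omega^2$, the field $H$ is primary and has level $n$, and $\psi_i^\pm$ has charge $\pm1$. Also $\bar X+\bar Y=\omega^1-\omega^2$, which gives $\bar X_{(3)}\bar Y=n/4$.

\begin{lemma}\label{limit}
$\cF^{\On}$ satisfies (1)--(5) with $c=k=n$, the generators of weights $1$ and $2$ being $H,\bar L,\bar X,\bar Y$. Moreover, $\dim\cF^{\On}[d]=N_d$ for $d\leq n$.
\end{lemma}

\begin{proof}
As a graded $\On$-module, $\cF=\bigwedge(\CC^n\otimes U)$ with $U=\CC[\partial]\psi^+\oplus\CC[\partial]\psi^-$. Let $Q\cong\bigwedge^2U$ be the space of quadratic invariants. Its charge $0$ part is a copy of $\CC[u,v]$, and its parts of charge $\pm2$ are copies of the antisymmetric polynomials, with $\partial$ acting as $u+v$. Hence $Q$ is a free $\CC[\partial]$-module with basis $q^{+-}_r$ for $r\geq0$, and $q^{++}_r,q^{--}_r$ for odd $r$. Since $q^{ab}_r$ has weight $r+1$, this basis has type \eqref{type} and the required charges.

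A normally ordered product of elements of $Q$ equals their exterior product, modulo invariants with fewer fermions. By Subsection \ref{weyl} and induction on the number of fermions, $Q$ strongly generates $\cF^{\On}$. A state of weight $d$ contains at most $2d$ fermions, so \eqref{weyliso} gives the dimension formula.

It remains to prove weak generation. By Wick's theorem, $[\bar X_\lambda\psi_i^-]=(\partial+\frac\lambda2)\psi_i^+$ and $[\bar X_\lambda\psi_i^+]=0$. The same holds for $\bar Y$ with $\psi^+$ and $\psi^-$ exchanged. Modulo $\partial Q$, a derivative can be moved from one factor of a quadratic to the other at the cost of a sign. For odd $r$ we obtain, modulo $\partial Q$,
\[
\bar X_{(0)}q^{+-}_{r-1}\equiv q^{++}_r,\qquad
\bar Y_{(0)}q^{+-}_{r-1}\equiv-q^{--}_r,\qquad
\bar X_{(1)}q^{--}_r\equiv(r+1)\,q^{+-}_r,\qquad
\bar X_{(0)}q^{--}_r\equiv-2\,q^{+-}_{r+1}.
\]
By induction on the weight, $Q$ lies in the subalgebra generated by $H,\bar X,\bar Y$.
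\end{proof}

\subsection{Deformation}
We now deform $\cF^{\On}$ over $\cO=\CC[[\epsilon]]$ so that the central charge varies.

\begin{proposition}\label{cosets}
There is a vertex algebra $\cC_n$ over $\cO$ satisfying (1)--(5), with $k=n$ and central charge
\[
c_n=n-\frac{n(n-1)(n-2)\,\epsilon^4}{(1+(n-2)\epsilon^2)(1+n\epsilon^2)},
\]
such that $X_{(3)}Y$ is a unit, and $\cC_n[d]$ is a free $\cO$-module of rank $N_d$ for $d\leq n$.
\end{proposition}

\begin{proof}
Let $\cB$ be the universal affine vertex algebra over $\cO$ with generators $I(\xi)$, $\xi\in\fso_n$, and brackets
\[
[I(\xi)_\lambda I(\eta)]=\epsilon\,I([\xi,\eta])+\lambda(\xi|\eta).
\]
Then $\cB/\epsilon\cB$ is a Heisenberg vertex algebra. The group $\On$ acts on $\cA=\cB\otimes\cF$, whose weight spaces are free $\cO$-modules of finite rank. The fields $J^a(\xi)=\frac12\sum_{i,l}\xi_{il}\no{\phi^a_i\phi^a_l}$ for $a=1,2$ form two commuting sets of currents of level $1$. Set
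\[
I^0=I,\qquad I^1=I+\epsilon J^1,\qquad I^2=I+\epsilon J^1+\epsilon J^2.
\]
After $\epsilon$ is inverted, the $\epsilon^{-1}I^a(\xi)$ are currents of level $\epsilon^{-2}+a$. Their Sugawara vectors \eqref{sugawara} are
\[
T^a=\frac1{2(1+(n-2+a)\epsilon^2)}\sum_i\no{I^a(\xi_i)I^a(\xi_i)},\qquad a=0,1,2.
\]
These lie in $\cA^{\On}$ and are congruent to each other modulo $\epsilon$.

Let $\cC_n$ be the algebra of $\On$-invariant elements of $\cA$ which commute with all $I^2(\xi)$. It is even and has integer weights, because $-1\in\On$. If $\epsilon v\in\cC_n$ with $v\in\cA$, then $v\in\cC_n$, so $\cC_n/\epsilon\cC_n$ embeds in $\cA/\epsilon\cA$. The image commutes with the Heisenberg algebra $\cB/\epsilon\cB$, and therefore
\begin{equation}\label{reduction}
\cC_n/\epsilon\cC_n\subseteq\cF^{\On}.
\end{equation}

The field $H$ commutes with $J^1(\xi)+J^2(\xi)=\sum_{i,l}\xi_{il}\no{\psi^+_i\psi^-_l}$ because $\tr\xi=0$, so $H\in\cC_n$. By the GKO construction,
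\[
L=T^0+\omega^1+\omega^2-T^2
\]
is a conformal vector of $\cC_n$, with central charge $n+\sigma(\epsilon^{-2})-\sigma(\epsilon^{-2}+2)=c_n$. Since $H$ commutes with $T^0$ and $T^2$, it is primary for $L$. Similarly, $L'=T^0+\omega^1-T^1$ commutes with $I^1$. It also commutes with $J^2$, so $L'\in\cC_n$. Let $X,Y\in\cC_n$ be the components of $2L'$ of charges $2$ and $-2$. As $2L'$ reduces to $2\omega^1=\bar L+\bar X+\bar Y$, the fields $H,L,X,Y$ reduce to $H,\bar L,\bar X,\bar Y$ modulo $\epsilon$. In particular, $X_{(3)}Y$ is a unit.

By Lemma \ref{limit}, the inclusion \eqref{reduction} is now an equality. Each $\cC_n[d]$ is a submodule of $\cA[d]$, so it is free, and its rank is $\dim\cF^{\On}[d]$. By Nakayama's lemma, applied in each weight, $H,L,X,Y$ weakly generate $\cC_n$. For the same reason they strongly generate $\cC_n$ together with lifts, of the same weight and charge, of the remaining strong generators of $\cF^{\On}$.
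\end{proof}

\section{Universal $2$-parameter vertex algebra $\Wso$}\label{sec:main}

Let $t$ be an additional variable. We define $\cU$ to be the graded vertex algebra over $R[t]$ with generators $H,L,X,Y$ of weights $1,2,2,2$ and the following three groups of relations. The first group is
\begin{equation}\label{rel1}
\begin{gathered}
{[H_\lambda H]}=k\lambda,\qquad [L_\lambda H]=(\partial+\lambda)H,\qquad [L_\lambda L]=(\partial+2\lambda)L+\tfrac c{12}\lambda^3,\\
[H_\lambda X]=2X,\qquad [L_\lambda X]=(\partial+2\lambda)X,\qquad [X_\lambda X]=0,\\
[H_\lambda Y]=-2Y,\qquad [L_\lambda Y]=(\partial+2\lambda)Y,\qquad [Y_\lambda Y]=0.
\end{gathered}
\end{equation}
The second group prescribes all poles of $X(z)Y(w)$ except the simple one:
\begin{equation}\label{rel2}
\begin{gathered}
X_{(3)}Y=\tfrac12t\,k^2(c-1)\vac,\qquad X_{(2)}Y=t\,k(c-1)H,\\
X_{(1)}Y=t\big(2k(k-1)L+(c-k)\no{HH}+\tfrac12k(c-1)\partial H\big).
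\end{gathered}
\end{equation}
The third group consists of the deformed Serre relations
\begin{equation}\label{rel3}
\begin{split}
X_{(0)}^3Y&=\frac{6t(c-k)}{k-2}\big((k-4)\,\partial\no{XX}+4\,\no{HXX}\big),\\
Y_{(0)}^3X&=\frac{6t(c-k)}{k-2}\big((k-4)\,\partial\no{YY}-4\,\no{HYY}\big).
\end{split}
\end{equation}
The variable $t$ only records a normalization: multiplying $Y$ by a unit multiplies $t$ by the same unit. We set
\[
\Wso=\cU/(t-1)\cU.
\]

On the generators, $L_{-1}$ acts as $\partial$, $L_0$ acts by the weight, and $H_0$ acts by $0,0,2,-2$. Hence $L$ is a conformal vector defining the grading of $\cU$, and $\cU$ is also graded by charge. By \eqref{commutator}, the relations \eqref{rel1} imply that the modes of $X$ commute with each other, and that
\begin{equation}\label{modes}
\begin{gathered}
{[H_m,H_r]}=km\,\delta_{m+r,0},\qquad [L_m,H_r]=-rH_{m+r},\\
[H_m,X_{(r)}]=2X_{(m+r)},\qquad [L_m,X_{(r)}]=(m+1-r)X_{(m+r)}.
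\end{gathered}
\end{equation}
The same statements hold for $Y$, with $H$ replaced by $-H$.

\subsection{Step 1: base computation}
We first show that the relations are forced by the generating type.

\begin{proposition}\label{base}
Let $\cV$ be a vertex algebra over an $R$-algebra $S$ which satisfies (1)--(5). Then \eqref{rel1}--\eqref{rel3} hold in $\cV$ for some $t\in S$, so $\cV$ is a quotient of $S\otimes_{R[t]}\cU$. If $\cV$ is nondegenerate, $t$ can be taken to be a unit.
\end{proposition}

\begin{proof}
By strong generation, $\cV$ has no nonzero elements of charge $\pm2$ and weight less than $2$, or of charge $\pm4$ and weight less than $4$. Together with (2)--(4), this gives \eqref{rel1}. Strong generation also allows us to write
\[
X_{(3)}Y=\tau\vac,\qquad X_{(2)}Y=\beta H,\qquad X_{(1)}Y=\alpha L+\gamma\,\no{HH}+\mu\,\partial H,
\]
with coefficients in $S$. If $\cV$ is nondegenerate, we choose $\alpha$ to be a unit. Apply $H_1$ to the second equation, and $H_1^2$, $H_2$, $L_2$ to the third. By \eqref{modes}, we get
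\[
2\tau=k\beta,\qquad 4\tau=k\alpha+2k^2\gamma,\qquad 2\tau=2k\mu,\qquad 2\tau=\tfrac c2\alpha+k\gamma.
\]
Eliminating $\gamma$ gives $4(k-1)\tau=k(c-1)\alpha$. Define $t$ by $\alpha=2k(k-1)t$. Then $\tau=\frac12tk^2(c-1)$, $\beta=2\mu=tk(c-1)$ and $\gamma=t(c-k)$, which is \eqref{rel2}.

Next, let $\Sigma=X_{(0)}^3Y$ and $\Omega=\no{XX}$. A monomial of weight $5$ and charge $4$ is a product, in some order, either of $X_{(-2)},X_{(-1)}$ or of $H_{-1},X_{(-1)},X_{(-1)}$, applied to $\vac$. Reordering by \eqref{modes}, we find $a,b\in S$ such that
\begin{equation}\label{ansatz}
\Sigma=a\,\partial\Omega+b\,H_{-1}\Omega.
\end{equation}
By skew-symmetry, the derivation $X_{(0)}$ sends $H$ to $-2X$ and $L$ to $\partial X$, and it annihilates $X$. Thus $X_{(0)}^2$ annihilates $L$ and $\partial H$, and sends $\no{HH}$ to $8\Omega$. Since $[H_1,X_{(0)}]=[L_1,X_{(0)}]=2X_{(1)}$, it follows that
\[
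H_1\Sigma=L_1\Sigma=6X_{(0)}^2X_{(1)}Y=48\gamma\,\Omega.
\]
On the other hand $H_1\Omega=L_1\Omega=0$, so applying $H_1$ and $L_1$ to \eqref{ansatz} yields
\[
(4a+kb)\,\Omega=48\gamma\,\Omega,\qquad(8a+4b)\,\Omega=48\gamma\,\Omega.
\]
Therefore $a\Omega=\frac{6\gamma(k-4)}{k-2}\Omega$ and $b\Omega=\frac{24\gamma}{k-2}\Omega$, which proves the first relation in \eqref{rel3}. By skew-symmetry, $Y_{(1)}X=X_{(1)}Y-\beta\,\partial H$, so the coefficient of $\no{HH}$ in $Y_{(1)}X$ is again $\gamma$. The same argument, applied to $-H,L,Y,X$, proves the second relation.
\end{proof}

\subsection{Step 2: induction}
Starting from $X^2=X$ and $Y^2=Y$, we define elements of $\cU$ for $j\geq1$ by
\[
W^{2j}=X_{(1)}Y^{2j},\qquad W^{2j+1}=X_{(0)}Y^{2j},\qquad X^{2j+2}=-X_{(0)}W^{2j+1},\qquad Y^{2j+2}=Y_{(0)}W^{2j+1}.
\]
The superscript is the weight. The set
\begin{equation}\label{generators}
\{H,L\}\cup\{W^i\mid i\geq3\}\cup\{X^{2j},Y^{2j}\mid j\geq1\}
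\end{equation}
has type \eqref{type}, and its charges are as in (3) and (5). We will show that its PBW monomials span $\cU$.

Let $\cU_{\leq p}$ be the $R[t]$-span of the iterated products of $\vac,H,L,X,Y$ in which at most $p$ factors are equal to $X$ or $Y$. Since $(\cU_{\leq p})_{(r)}\cU_{\leq q}\subseteq\cU_{\leq p+q}$ for all $r\in\mathbb Z$, the space
\[
\gr\cU=\bigoplus_{p\geq0}\cU_{\leq p}/\cU_{\leq p-1}
\]
is a vertex algebra, graded by weight, by charge, and by the \emph{degree} $p$. It is weakly generated by $H,L$ in degree $0$ and the classes $x,y$ of $X,Y$ in degree $1$. The relations \eqref{rel1} and \eqref{modes} remain valid in $\gr\cU$. In \eqref{rel2} and \eqref{rel3} the right sides have smaller degree than the left sides, so
\begin{equation}\label{serre}
[x_\lambda x]=[y_\lambda y]=0,\qquad x_{(r)}y=0\quad(r\geq1),\qquad x_{(0)}^3y=y_{(0)}^3x=0.
\end{equation}

For $r\geq0$ write $E_r=x_{(r)}$ and $F_r=y_{(r)}$. Let $\fg\subseteq\gr\cU$ be the smallest $\CC[\partial]$-submodule which contains $x,y$ and is stable under these operators. By \eqref{translation} and \eqref{commutator}, the nonnegative modes of elements of $\fg$ are Lie polynomials in the $E_r,F_r$. Hence $\fg$ is closed under the products $a_{(r)}b$ for $r\geq0$, and the zeroth product makes $\fg/\partial\fg$ a Lie algebra. By \eqref{modes}, $\fg$ is also stable under $H_{(r)}$ and $L_{(r)}$ for $r\geq0$.

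Let $x_j,y_j\in\fg$ be the classes of $X^{2j},Y^{2j}$ in degree $2j-1$, and let $z_j,h_j\in\fg$ be the classes of $W^{2j},W^{2j+1}$ in degree $2j$. Thus $x_1=x$, $y_1=y$, $z_1=0$, and
\[
z_j=E_1y_j,\qquad h_j=E_0y_j,\qquad x_{j+1}=-E_0h_j,\qquad y_{j+1}=F_0h_j.
\]
By \eqref{serre} and the Gabber--Kac theorem, there is a homomorphism $\fn_+\to\fg/\partial\fg$ with $e\mapsto x$ and $\zeta f\mapsto y$. The classes of $x_j,y_j,h_j$ are the images of $2^{j-1}\zeta^{j-1}e$, $2^{j-1}\zeta^jf$, $2^{j-1}\zeta^jh$, respectively. Consequently,
\begin{equation}\label{modderivatives}
x_{(0)}x_j,\quad y_{(0)}y_j,\quad (h_1)_{(0)}h_j\ \in\ \partial\fg,\qquad j\geq1.
\end{equation}

\begin{lemma}\label{brackets}
For all $j\geq1$, we have
\begin{gather}
[x_\lambda x_j]=[y_\lambda y_j]=0,\qquad[x_\lambda y_j]=h_j+\lambda z_j,\qquad[y_\lambda x_j]=-h_j+\big(\lambda+\tfrac1j\partial\big)z_j,\tag{$A_j$}\\
[x_\lambda z_j]=[y_\lambda z_j]=0,\qquad[x_\lambda h_j]=-x_{j+1},\qquad[y_\lambda h_j]=y_{j+1}.\tag{$B_j$}
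\end{gather}
In particular, the elements $x_j,y_j,h_j,z_j$ span $\fg$ over $\CC[\partial]$.
\end{lemma}

\begin{proof}
Let $K_r=(h_1)_{(r)}$. By \eqref{serre} and \eqref{commutator},
\[
[E_r,E_s]=[F_r,F_s]=0,\qquad[E_r,F_s]=K_{r+s}.
\]
Statement $(A_1)$ follows from \eqref{serre} and skew-symmetry. We prove the others in the order $(B_1),(A_2),(B_2),\dots$.

\smallskip
\emph{Proof of $(B_j)$.} By $(A_j)$, every $E_r$ annihilates $x_j$, so $E_rF_sx_j=K_{r+s}x_j$ depends only on $r+s$. Similarly, $F_rE_sy_j$ depends only on $r+s$. For $r\geq1$, using $z_j=E_1y_j=F_1x_j$, we get
\begin{align*}
E_rz_j&=E_0F_{r+1}x_j=0,& E_rh_j&=E_0E_ry_j=\delta_{r,1}E_0z_j,\\
F_rz_j&=F_0E_{r+1}y_j=0,& F_rh_j&=F_0E_ry_j=\delta_{r,1}F_0z_j.
\end{align*}
It remains to show that $G_0z_j=0$ for $G=E$ and for $G=F$. In both cases,
\[
G_0z_j=G_0F_1x_j=G_1F_0x_j=G_1\big(-h_j+\tfrac1j\partial z_j\big)=\big(-1+\tfrac1j\big)G_0z_j,
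\]
where we used $G_1\partial=\partial G_1+G_0$. Hence $G_0z_j=0$.

\smallskip
\emph{Proof of $(A_j)$ for $j\geq2$.} By $(B_{j-1})$, for all $r,s\geq0$,
\begin{equation}\label{K}
K_{r+s}h_{j-1}=[E_r,F_s]h_{j-1}=\delta_{s,0}E_ry_j+\delta_{r,0}F_sx_j.
\end{equation}
Taking exactly one of $r,s$ to be zero shows that $E_my_j=K_mh_{j-1}=F_mx_j$ for $m\geq1$. This element is $z_j$ for $m=1$. For $m\geq2$ it vanishes, as we see by taking both $r$ and $s$ positive. Also, for $m\geq1$,
\[
E_mx_j=-E_0E_mh_{j-1}=0,\qquad F_my_j=F_0F_mh_{j-1}=0.
\]
This proves $(A_j)$ except for the zeroth products.

By the statements proved so far, $\fg$ is spanned over $\CC[\partial]$ by $z_{j-1},h_{j-1}$ in degree $2j-2$, and by $x_j,y_j$ in degree $2j-1$. In degree $2j$ it is spanned by $z_j$, which has weight $2j$, and by zeroth products, which have weight $2j+1$. So an element of $\partial\fg$ of degree $2j$ and weight $2j+1$ is a multiple of $\partial z_j$. By \eqref{modderivatives}, this applies to $E_0x_j$, $F_0y_j$ and $K_0h_{j-1}$. The first two have charges $\pm4$, so they vanish, and
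\[
K_0h_{j-1}=\nu\,\partial z_j\qquad\text{for some }\nu\in\CC.
\]
We apply $L_1$ to this equation. Comparing degrees and weights, we have $L_1z_j=0$ and $L_1h_{j-1}\in\CC z_{j-1}$. Moreover, $K_0z_{j-1}=[E_0,F_0]z_{j-1}=0$ by $(B_{j-1})$. Since
\[
[L_1,K_0]=[2E_1,F_0]+[E_0,2F_1]=4K_1,\qquad[L_1,\partial]=2L_0,
\]
we obtain $4z_j=4j\nu z_j$. Thus $K_0h_{j-1}=\frac1j\partial z_j$, and \eqref{K} with $r=s=0$ gives $F_0x_j=-h_j+\frac1j\partial z_j$.
\end{proof}

\begin{proposition}\label{spanning}
The PBW monomials in the fields \eqref{generators} span $\cU$ over $R[t]$.
\end{proposition}

\begin{proof}
In $\gr\cU$, the $R[t][\partial]$-span of $\vac,H,L$ and $\fg$ is closed under the products $a_{(r)}b$ for $r\geq0$. By Lemmas \ref{brackets} and \ref{PBW}, $\gr\cU$ is spanned by the PBW monomials in $H,L$ and $x_j,y_j,h_j,z_{j+1}$ for $j\geq1$. These are the classes of the PBW monomials in \eqref{generators}. By induction on $p$, every element of $\cU_{\leq p}$ lies in the span of the latter.
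\end{proof}

\subsection{Step 3: free generation}

\begin{theorem}\label{free}
$\cU$ is freely generated over $R[t]$ by the fields \eqref{generators}.
\end{theorem}

\begin{proof}
Let $M_1,\dots,M_{N_d}$ be the PBW monomials of weight $d$, and suppose that $\sum_if_iM_i=0$. After clearing denominators, we may assume that $f_i\in\CC[c,k,t]$.

Take $n\geq\max(d,5)$ and $t_0\in\CC^\times$, and make $\cO$ an $R$-algebra by $c\mapsto c_n$, $k\mapsto n$. By Propositions \ref{cosets} and \ref{base}, the relations \eqref{rel1}--\eqref{rel3} hold in $\cC_n$ for some $t\in\cO$. This $t$ is a unit because $X_{(3)}Y$ is, so after rescaling $Y$ we may assume that $t=t_0$. As $\cC_n$ is a quotient of $\cO\otimes_{R[t]}\cU$, Proposition \ref{spanning} shows that the images of the $M_i$ span $\cC_n[d]$. This module is free of rank $N_d$, so the images form a basis, and
\[
f_i(c_n,n,t_0)=0\qquad\text{for all }i.
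\]
The power series $c_n$ is not constant, so it is transcendental over $\CC$. Hence the polynomial $f_i(c,n,t_0)\in\CC[c]$ is zero for all large $n$ and all $t_0\neq0$. It follows that $f_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{free}, $\Wso=\cU/(t-1)\cU$ is freely generated over $R$ by \eqref{generators}. It satisfies (1)--(5) by construction, and it is nondegenerate by \eqref{rel2}.

Let $\cV$ be a nondegenerate vertex algebra over an $R$-algebra $S$ satisfying (1)--(5). By Proposition \ref{base}, the relations hold in $\cV$ with $t$ a unit, and rescaling $Y$ makes $t=1$. This gives a surjection $S\otimes_R\Wso\to\cV$. If $\cV$ is freely generated of type \eqref{type}, then in each weight $d$ this is a surjection between free modules of rank $N_d$, hence an isomorphism. Taking $S=R$ proves uniqueness.
\end{proof}

\begin{remark}\label{hypotheses}
We return to the two assumptions discussed after Theorem \ref{main}.

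(a) Suppose that $X_{(3)}Y=\tau\vac$ with $\tau$ a unit, and do not assume that $H$ is primary. We still have $X_{(2)}Y=\beta H$ with $k\beta=2\tau$, and $[L_1,X_{(2)}]=0$. Therefore $\beta L_1H=X_{(2)}L_1Y=0$, so $H$ is primary. By \eqref{rel2}, $t$ is then a unit, and $\cV$ is nondegenerate.

(b) By Theorem \ref{free}, $\cU/t\cU$ also satisfies (1)--(5) and is freely generated of type \eqref{type}. On the weight $2$ space, the determinant of the form $(a,b)\mapsto a_{(3)}b$ is zero for $\cU/t\cU$ and nonzero for $\Wso$. The two graded algebras are therefore not isomorphic, and since their ranks agree, neither is a quotient of the other. So nondegeneracy cannot be dropped from Theorem \ref{main}. Proposition \ref{base}, however, does not assume it. Over a field $S$ it shows that every vertex algebra satisfying (1)--(5) with $k\neq0,1,2$ is a quotient either of $S\otimes_R\Wso$ or of $S\otimes_R\cU/t\cU$.
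\end{remark}

\end{document}
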